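# Sharp dispersive decay for one-dimensional Schrödinger operators with Coulomb-like tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact $L^1\to L^\infty$ decay rate of $e^{-itP}P_{\rm ac}$, where $P=-\partial_x^2+V$ and $V$ has attractive or repulsive tails of size $|x|^{-\mu_\pm}$ at $\pm\infty$, with $0<\mu_\pm<2$. The free rate $|t|^{-1/2}$ holds if and only if both tails are attractive and $\mu_+=\mu_-$. In that case we extend the theorem of Hoshiya and Taira to rough perturbations in an optimal weighted $L^1$ class. For the repulsive potential $\langle x\rangle^{-1}$ the rate is exactly $|t|^{-4/9}$.

## 1. Introduction

Write $\langle x\rangle=(1+x^2)^{1/2}$ and
$$\mathcal N(t)=\|e^{-itP}P_{\rm ac}\|_{L^1(\mathbb R)\to L^\infty(\mathbb R)} .$$

### Known results

Goldberg and Schlag [GS] proved $\mathcal N(t)\lesssim|t|^{-1/2}$ when $\langle x\rangle V\in L^1$ and zero is not a resonance. Egorova, Kopylova, Marchenko and Teschl [EKMT] removed the resonance condition.

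For slowly decaying potentials on the line, the best result is due to Hoshiya and Taira [HT, Theorems 1.3 and 5.2]. They prove $\mathcal N(t)\lesssim |t|^{-1/2}$ when, for a single $\mu\in(0,2)$,
$$|V^{(k)}|\lesssim\langle x\rangle^{-\mu-k},\qquad -V\gtrsim \langle x\rangle^{-\mu}\quad\text{for large }|x|.$$
Their proof uses three derivatives of $V$. They expect the rate to be optimal [HT, Remark 1.4]. They also give a heuristic argument for the same estimate when $V=c\langle x\rangle^{-\mu}$ with $c>0$, and pose its justification as a problem [HT, §1.4]. Their sequel [HT2] concerns modified wave operators.

For the exact Coulomb potential in three dimensions, see [BTVZ] (repulsive, radial data) and [GJZ] (attractive).

### New results

Let $V\in L^1_{\rm loc}(\mathbb R)$ be real and let $\mu_\pm\in(0,2)$. We assume that each end $x\to\pm\infty$ is of one of the following types, with $\mu=\mu_\pm$. The conditions are imposed only for large $|x|$.

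**(A) Attractive end.** $V=-U+q$, where $U\asymp|x|^{-\mu}$, $U\in C^1$, $U'$ is locally absolutely continuous, and
$$\int |x|^{\bar\mu/2}\,\omega\,dx<\infty,\qquad \omega:=|q|+\frac{|U''|}{U}+\frac{U'^2}{U^2}.$$
Here $\bar\mu$ is the largest exponent of an attractive end.

**(R) Repulsive end.** $V\in C^3$ and, for some $c>0$,
$$\partial_x^k(V-c|x|^{-\mu})=o(|x|^{-\mu-k}),\qquad 0\le k\le3 .$$

The operator $P$ is defined by its quadratic form on $H^1(\mathbb R)$.

**Theorem 1.** If both ends are attractive, put
$$\delta=\frac{|\mu_+-\mu_-|}{(2+\min\mu_\pm)(2+3\max\mu_\pm)} .$$
Otherwise let $\mu$ be the smallest exponent of a repulsive end, and put
$$\delta=\frac{2-\mu}{6(2+\mu)} .$$
Then
$$\mathcal N(t)\lesssim |t|^{-1/2}\langle t\rangle^{\delta}\quad\text{for all } t\ne0,\qquad \mathcal N(t)\gtrsim|t|^{-1/2+\delta}\quad\text{for all large }|t| .$$

No assumption is made at zero energy. The theorem goes beyond [HT] in three ways.

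1. **Equal attractive tails.** Here $\delta=0$. Taking $q=0$ recovers both theorems of [HT], since then $\omega\lesssim|x|^{-2}$. We need only two derivatives of $U$, and we allow every $q$ with $\langle x\rangle^{\mu/2}q\in L^1$. Thus $V$ may be unbounded and may change sign arbitrarily far out. The lower bound proves the expected optimality.
2. **Unequal attractive tails.** The free rate fails, even for smooth negative potentials, and we find the exact rate.
3. **Repulsive tails.** The estimate suggested in [HT, §1.4] is false. For $V=c\langle x\rangle^{-\mu}$ with $c>0$, the exact rate is $|t|^{-2(1+\mu)/(3(2+\mu))}$.

The weight in item 1 cannot be lowered.

**Theorem 2.** Let $0<\mu<2$. There is a smooth $q\ge0$, with $\langle x\rangle^sq\in L^1$ for every $s<\mu/2$, such that for $V=-\langle x\rangle^{-\mu}+q$,
$$\limsup_{t\to\infty}t^\gamma\mathcal N(t)=\infty\qquad\text{for every }\gamma>0 .$$

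From [HT] we take the WKB description of the spectral density and the idea of differentiating at fixed Liouville variable. We combine these with a Born series in the spirit of [GS], built on a WKB Green function. The loss at a repulsive end comes from a fold caustic: the time a reflected particle takes to return to its starting point has a maximum as a function of the energy. Losses caused by conjugate points are known on cones [T, JZ].

**Notation.** A *symbol* is a function of $E>0$ with $|b|+E|\partial_Eb|\lesssim1$. We put $\|b\|_I=\sup_I|b|+\operatorname{Var}_Ib$ and $W(f,g)=fg'-f'g$. The notation $O(E^\infty)$ means $O(E^N)$ for every $N$, uniformly in the other variables.

## 2. Preliminaries

### Oscillatory integrals

We use van der Corput's tests [S, Ch. VIII, §1]: if $|\Phi^{(k)}|\ge\lambda$ on an interval $I$, then
$$\Big|\int_Ie^{i\Phi}b\Big|\lesssim\lambda^{-1/k}\|b\|_I .$$
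Here either $k=2$, or $k=1$ and $\Phi'$ is monotone. Part (ii) of the next lemma is a variant of an estimate in [KPV].

**Lemma 3.** Let $t>0$ and let $I\subset(0,\infty)$ be a bounded interval. Let $\Sigma\in C^2(I)$ be real, with $\Sigma''$ changing sign at most once. Put $\Phi(u)=-tu+\Sigma(u)$, and define the *resonant set*
$$\mathcal R=\{u\in I: t/2\le\Sigma'(u)\le2t\}.$$
In (i) and (ii) assume $|b|+u|b'|\le B:=(u+d_1)^{-1/4}(u+d_2)^{-1/4}$, where $d_1,d_2\ge0$.

(i) $\big|\int_{I\setminus\mathcal R}e^{i\Phi}b\big|\lesssim t^{-1/2}$.

(ii) Suppose $|\Sigma''|\ge g>0$, where $g$ is nonincreasing and $u^{3/2}g$ is nondecreasing. Then $\big|\int_{\mathcal R}e^{i\Phi}b\big|\lesssim\sup_{\mathcal R}Bg^{-1/2}$.

(iii) Suppose $|I|\le1$ and $|\Sigma''|\gtrsim|\Sigma'|$. Then $\big|\int_Ie^{i\Phi}b\big|\lesssim t^{-1/2}\|b\|_I$ for every $b$.

*Proof.* (i) The set $I\setminus\mathcal R$ consists of at most four intervals on which $\Phi'$ is monotone and $|\Phi'|\ge t/2$. Its part in $[2^j,2^{j+1}]$ contributes $O(2^{-j/2}\min(2^j,1/t))$. Sum over $j$.

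(ii) Now $\mathcal R$ is an interval. Cut it dyadically, and let $u_*\in\overline{\mathcal R}$ be the point where $|\Phi'|$ has its infimum. Apply the second derivative test to the $O(1)$ pieces near $u_*$ or at the ends of $\mathcal R$.

Every other piece is separated from $u_*$ by a full adjacent piece, so $|\Phi'|\gtrsim2^jg(2^j)$ on it. With $\Lambda_j=4^jg(2^j)$, the trivial bound and the first derivative test bound its contribution by
$$C\,(Bg^{-1/2})(2^j)\,\min(\Lambda_j^{1/2},\Lambda_j^{-1/2}).$$
These bounds sum as claimed, because $\Lambda_{j+1}\ge\sqrt2\,\Lambda_j$.

(iii) On $\mathcal R$ we have $|\Phi''|\gtrsim t$. The rest contributes $O(\min(1,1/t)\|b\|_I)$. ∎

### The kernel

At a repulsive end put $U=-V$ and $q=0$. For $\operatorname{Re}E>0$, $\operatorname{Im}E\ge0$ and large $|x|$, let
$$p=\sqrt{E+U},\qquad r=p^{1/2}(p^{-1/2})''=-\frac{U''}{4p^2}+\frac{5U'^2}{16p^4},\qquad Q=q-r .$$
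The functions $p^{-1/2}e^{\pm i\int p}$ solve $w''=(r-p^2)w$, while $Pf=Ef$ reads $f''=(r-p^2+Q)f$. Since $Q$ is integrable, the Volterra equation
$$A(x)=1+\int_x^\infty\frac{e^{2i\int_x^sp}-1}{2i}\,\frac{Q(s)}{p(s)}A(s)\,ds\tag{1}$$
gives a solution $f_+=p^{-1/2}e^{i\int^xp}A$. It is continuous in $E$, and square integrable at $+\infty$ when $\operatorname{Im}E>0$. Define $f_-$ symmetrically.

For $E>0$ we have $\operatorname{Im}(\bar f_\pm f_\pm')=\pm1$, so $W(f_+,f_-)\neq0$. Hence the resolvent kernel
$$G(x,x')=G(x',x)=\frac{f_+(x)f_-(x')}{W(f_+,f_-)},\qquad x\ge x',$$
extends continuously to $E>0$. The essential spectrum is $[0,\infty)$. By Stone's formula, $P_{\rm ac}=1_{(0,\infty)}(P)$, and $e^{-itP}P_{\rm ac}$ has kernel
$$K_t(x,x')=\lim_{k\to\infty}\frac1\pi\int_0^ke^{-itE}\operatorname{Im}G(x,x')\,dE .\tag{2}$$

The truncated kernels are continuous, because $1_{(0,k)}(P)$ maps $H^{-1}$ to $H^1$. Our bounds will be uniform in $k$, and we check in §3 that the limit is locally uniform. Thus $\mathcal N(t)=\sup|K_t|$. Note also that $K_{-t}=\overline{K_t}$.

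## 3. Energies without turning points

In this section $V=-U+q$ on a whole interval $J$, with $U\asymp\langle x\rangle^{-\mu_\pm}$ for $\pm x\ge0$ and $\int_J\langle x\rangle^{\bar\mu/2}\omega<\infty$. We treat three settings together.

* **(a)** $J=\mathbb R$ and $0<\mu_-\le\mu_+=\bar\mu<2$. Put $\delta_0=\delta$.
* **(b)** $J=\mathbb R$ and $\mu_\pm=\bar\mu=0$. Put $\delta_0=0$.
* **(c)** $J=(-\infty,0]$, $\bar\mu=\mu_-$ and $0<E\le E_0$. In the definition of $G$, $f_+$ is replaced by the solution with Cauchy data $(1,m(E))$ at $0$, where $m$ is a symbol and $\operatorname{Im}m\ge0$. Put $\delta_0=0$.

Two attractive ends reduce to (a): reflect if necessary, extend $U$ positively to $\mathbb R$, and absorb the difference into $q$.

**Proposition 4.** For every symbol $\varphi$ and every $t\neq0$,
$$\Big|\int_Ie^{-itE}\varphi(E)G(x,x')\,dE\Big|\lesssim|t|^{-1/2}\langle t\rangle^{\delta_0},$$
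uniformly in $x,x'\in J$ and in the bounded energy interval $I$.

*Proof.* Put $\kappa(s)=\langle s\rangle^{(\bar\mu-\mu_\pm)/2}\ge1$ for $\pm s\ge0$. The formula for $r$ gives
$$\kappa\,\big(|Q/p|+E|\partial_E(Q/p)|\big)\le\Omega:=C\langle s\rangle^{\bar\mu/2}\omega\in L^1(J).\tag{3}$$

**Step 1: truncation.** Replace $Q$ by $Q_L=Q1_{|x|\le L}$. Let $u_\pm$, $W_L$ and $G_L$ be the corresponding versions of $f_\pm$, their Wronskian and $G$.

Put $y=\int_0^xp$ and $w=p^{-1/2}e^{iy}$. Write a solution as $(u,u')=\alpha(w,w')+\beta(\bar w,\bar w')$. Then $\operatorname{Im}(\bar uu')=|\alpha|^2-|\beta|^2$, and
$$\alpha'=\frac{Q_L}{2ip}(\alpha+e^{-2iy}\beta),\qquad\beta'=-\frac{Q_L}{2ip}(e^{2iy}\alpha+\beta).$$
By (3) and Gronwall's inequality, the transfer matrices of this system and their inverses are bounded uniformly in $E$ and $L$. They converge as $L\to\infty$. On $|x|\le L$ we have $E|\partial_Ey|\le L\sqrt E\le Lp$, so $E\partial_E$ of each transfer matrix is $O_L(1)$.

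For $u_-$ we have $(\alpha,\beta)=(0,1)$ on $x\le-L$. For $u_+$ we have $|\alpha|^2+|\beta|^2\asymp1$ and $|\alpha|\ge|\beta|$, and $W_L=-2i\alpha(-L)$. Hence $|W_L|\asymp1$ uniformly in $E$ and $L$, and $G_L\to G$ pointwise.

For $u_+$ we also have $|\beta|\lesssim\langle E\rangle^{-1/2}$, and $\beta=0$ for $x\ge L$. So $u_+/w=\alpha+\beta e^{-2iy}$ is a symbol, uniformly for $x\ge-L$. Similarly $u_-/\bar w$ is a symbol for $x\le L$.

For $x\ge x'$, consider separately the cases $x<-L$, $x'>L$, and the remaining case. In each we obtain
$$G_L(x,x')=B\,\Big(b_1e^{i|y(x)-y(x')|}+b_2e^{i(|y(x)|+|y(x')|)}\Big),\qquad B=(p(x)p(x'))^{-1/2}.\tag{4}$$
Here $E|\partial_Eb_j|\le C_L$, and $|b_j|\le C_0$ with $C_0$ **independent of $L$**.

**Step 2: Born series.** Fix $L_0$ with $2C_0\int_{|s|>L_0}\Omega\le\frac12$. For $L_0<L<\infty$,
$$G_L=G_{L_0}-G_{L_0}(Q_L-Q_{L_0})G_L .$$
Indeed, the difference of the two sides solves the homogeneous $L_0$-equation and satisfies the conditions at both ends. It therefore vanishes, since $W_{L_0}\ne0$. Iterating gives
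$$G_L(x,x')=\sum_{n\ge0}(-1)^n\int_{L_0<|s_j|\le L}G_{L_0}(x,s_1)Q(s_1)\cdots Q(s_n)G_{L_0}(s_n,x')\,ds.\tag{5}$$
The series converges absolutely. Letting $L\to\infty$ gives the same formula for $G$.

By (4), the $n$th integrand times $\varphi$ is a sum of $2^{n+1}$ terms $be^{i\Sigma}$, where
$$|b|+E|\partial_Eb|\lesssim(n+1)C_0^nB\prod_j\frac{\Omega(s_j)}{\kappa(s_j)},\qquad\Sigma=\int_\Gamma p\,|ds| .\tag{6}$$
The path $\Gamma$ visits $x,s_1,\dots,s_n,x'$ in turn, and each leg goes either directly or through $0$. Its range $H$ is an interval, and almost every point of $H$ is covered between $1$ and $2(n+1)$ times.

If $t<0$ (after conjugating), or if $|H|=0$, there is no resonant set and Lemma 3(i) applies. Otherwise put
$$T=\int_Hp^{-1},\qquad g=\frac14\int_Hp^{-3},\qquad D=B^{-2}g .$$
Then $-\Sigma''\ge g$, and $g$ satisfies the conditions of Lemma 3(ii). On the resonant set, $t/(2n+2)\le T\le4t$. We claim that
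$$T/D\lesssim\langle T\rangle^{2\delta_0}\prod_j\kappa(s_j).\tag{7}$$

Given (7), Lemma 3 bounds the energy integral of each term by
$$C(n+1)^{3/2}C_0^n\,|t|^{-1/2}\langle t\rangle^{\delta_0}\prod_j\Omega(s_j).$$
Integrating in the $s_j$ and summing proves the proposition.

**Step 3: proof of (7).** Suppose an interval lies on one side of $0$, and let $e$ be its outer endpoint. Then $p\gtrsim p(e)$ on the interval and $p\asymp p(e)$ on its outer half. So the integral of $p^{-k}$ over it is comparable to its length times $p(e)^{-k}$. This gives $D\gtrsim T$ if $H$ lies on one side of $0$. In setting (b), $D\asymp T$ always.

It remains to treat (a) with $H=[-l_-,l_+]$ and $l_\pm>0$. Put
$$p_\pm=p(\pm l_\pm),\qquad T_\pm=l_\pm/p_\pm,\qquad\lambda_\pm=2/\mu_\pm .$$
Label the two signs $i,k$ so that $\rho=p_k/p_i\ge1$. Then $p\gtrsim p_i$ on $H$, and
$$\frac TD\asymp\frac{p_i^2}{p(x)p(x')}\cdot\frac{T_i+T_k}{T_i+\rho^{-2}T_k}.\tag{8}$$
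We may therefore assume that $\rho$ and $T_k/T_i$ both exceed a large constant.

Then $E\le p_i^2\le p_k^2/2$, so $p_k^2\asymp\langle l_k\rangle^{-\mu_k}$. In particular $p_i$ is small. Since $p_i^2\gtrsim\langle l_i\rangle^{-\mu_i}$, this forces $l_k\ge l_i\gtrsim p_i^{-\lambda_i}\gg1$. Hence
$$l_k\asymp p_k^{-\lambda_k},\qquad T\asymp T_k\asymp p_k^{-1-\lambda_k},\qquad T_k/T_i\lesssim\rho^{-1-\lambda_i}p_k^{\lambda_i-\lambda_k}.$$
As $T_k/T_i$ is large, $\lambda_i<\lambda_k$. So $i=+$ and $k=-$.

Define $\rho_0$ by $\rho_0^{3+\lambda_+}=p_-^{\lambda_+-\lambda_-}$. Since $2\delta=\frac{\lambda_--\lambda_+}{(1+\lambda_-)(3+\lambda_+)}$, we have
$$\rho_0\asymp T^{2\delta},\qquad\rho_0\lesssim l_-^{1/\lambda_+-1/\lambda_-}\asymp\kappa(-l_-).$$
The second factor in (8) is at most a constant times
$$\min(\rho^2,\rho_0^{3+\lambda_+}\rho^{-1-\lambda_+})\le\rho_0\min(\rho,\rho_0).$$
If $-l_-\in\{x,x'\}$, the first factor in (8) is $O(1/\rho)$, so $T/D\lesssim\rho_0$. Otherwise $-l_-$ is one of the $s_j$, and $T/D\lesssim\rho_0^2\lesssim T^{2\delta}\kappa(s_j)$. This proves (7). ∎

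For fixed $s_j$ and bounded $x,x'$, all large energies are nonresonant. The tail $E>k$ of each term is therefore $O(k^{-1/2}/|t|)$. By dominated convergence, the limit in (2) is locally uniform.

### Proof of Theorem 1 for two attractive ends

The upper bound follows from Proposition 4 in setting (a), applied with $\pm t$.

For the lower bound, note that $G-G_L$ consists of the terms of (5) in which some $|s_j|>L$. For $t\ge1$ it contributes at most
$$Ct^{-1/2+\delta}\int_{|s|>L}\Omega\tag{9}$$
to $K_t$.

Let $x\to+\infty$. Define $\varepsilon$, $g_*$ and $x'=-l$ by
$$\varepsilon=x^{-\mu_+},\qquad g_*=x^{1+3\mu_+/2}=l^{1+3\mu_-/2}.$$
Then $l^{-\mu_-}\ge\varepsilon$ and $\Lambda:=\varepsilon^2g_*\to\infty$. For fixed $L$ and large $x$, we have $G_L=Be^{i\Sigma}/W_L$ with $\Sigma=\int_{-l}^xp$.

Choose $t=\Sigma'(\varepsilon)\asymp l^{1+\mu_-/2}$. By continuity, every large $t$ arises in this way. On $[\varepsilon/2,2\varepsilon]$ we have $|\Sigma''|\asymp g_*$ and $|\Sigma'''|\lesssim g_*/\varepsilon$. Moreover,
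$$B(\varepsilon)g_*^{-1/2}\asymp t^{-1/2}(x^{\mu_+}l^{-\mu_-})^{1/4}\asymp t^{-1/2+\delta}.$$

Outside $[\varepsilon/2,2\varepsilon]$, the phase of $e^{-itE}G_L$ has monotone derivative of size $\gtrsim\varepsilon g_*$. For $e^{-itE}\overline{G_L}$ this holds at all energies. Also $B(E)\lesssim B(\varepsilon)\min(1,(\varepsilon/E)^{1/4})$. Summing dyadically, these parts contribute
$$O_L\big(B(\varepsilon)(\varepsilon g_*)^{-1}\log\Lambda\big)=o\big(B(\varepsilon)g_*^{-1/2}\big).$$

In the remaining integral substitute $E=\varepsilon+|\Sigma''(\varepsilon)|^{-1/2}z$. On $|z|\le N$, the phase minus its value at $z=0$ tends to $-z^2/2$, and the amplitude divided by its value at $z=0$ tends to $1$. The part $|z|>N$ has relative size $O_L(1/N)$ by the first derivative test. So this integral has modulus
$$(\sqrt{2\pi}+o(1))\frac{B(\varepsilon)}{|W_L(\varepsilon)|\,|\Sigma''(\varepsilon)|^{1/2}}\ge c\,t^{-1/2+\delta},$$
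with $c$ independent of $L$. Taking $L$ large in (9) finishes the proof. ∎

## 4. A repulsive end

Let the right end be repulsive, with exponent $\mu$. Put
$$\nu(x)=x\sqrt{V(x)}\asymp x^{1-\mu/2},\qquad\eta(x)=|V'(x)|^{2/3}\asymp V\nu^{-2/3}.$$
Fix $R$ so large that on $[R,\infty)$ we have $\eta\le V/4$ and $(-1)^kV^{(k)}\asymp x^{-\mu-k}$ for $k\le3$. Then fix a sufficiently small $E_0>0$. Throughout this section $x\ge R$ and $0<E\le E_0$.

Put $u_x=E-V(x)$. Define the turning point $a=a(E)$ by $V(a)=E$. For $x>a$ let $S(x,E)=\int_a^xp$. Directly from the bounds on $V$,
$$p^2=u_x\asymp\frac{E(x-a)}x,\qquad S\asymp\frac{xp^3}E,\qquad\partial_ES\asymp\frac{xp}E.\tag{10}$$

Normalize $f=f_+$ as $p^{-1/2}e^{iS}A$. Let $\phi$ be the solution with $\phi(R)=0$ and $\phi'(R)=1$, and put
$$\chi=f/f(R),\qquad m=\chi'(R),\qquad\psi=\phi/|f(R)|,\qquad\zeta=|f(R)|/f(R).$$
Then $\operatorname{Im}m=|f(R)|^{-2}$. Since $\operatorname{Im}\chi$ is a solution vanishing at $R$,
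$$\operatorname{Im}\chi=\psi/|f(R)|,\qquad\psi=\operatorname{Im}(\zeta f).\tag{11}$$

### The solutions

**Lemma 5.**

(i) $\zeta$ is a symbol. If $u_x\ge\eta(x)$, then $A=1+O(1/S)$ and $|A|+u_x|\partial_EA|\lesssim1$.

(ii) If $E\ge V(x)/2$ and $u_x\le\eta(x)$, then
$$\|\psi(x,\cdot)\|_{[V(x)/2,E]}\lesssim\eta(x)^{-1/4}e^{-c|u_x|/\eta(x)}.$$
If $E\le V(x)/2$, then $\|\psi(x,\cdot)\|_{[E/2,E]}=O(E^\infty)$.

(iii) The functions $1/f(R)$, $\partial_E(1/f(R))$ and $\operatorname{Im}\chi$ are $O(E^\infty)$, and $|\chi|+|m|+|m'|\lesssim1$. If $E\le4V(x)$, then $|\partial_E\chi|\lesssim1$. The limit of $\chi$ as $E\to0$ is nonnegative and integrable on $[R,\infty)$.

*Proof.* **The allowed region.** In the variable $S$, equation (1) becomes
$$A(S)=1+\int_S^\infty\frac{e^{2i(s-S)}-1}{2i}\,\mathcal W(s,E)A(s)\,ds,\qquad\mathcal W=-\frac{V''}{4p^4}-\frac{5V'^2}{16p^6}.$$
Let $Z=E\partial_E-(E\partial_ES/p)\partial_x$. This is $E\partial_E$ at fixed $S$, and its $\partial_x$-coefficient is $O(x)$. Using $p(x)=-\frac12\int_a^xV'/p$, we find
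$$Z(p^2)=E+\frac{EV'(x)\,\partial_ES}{p}=\frac E{2p(x)}\int_a^x\frac{V'(x)-V'(s)}{p(s)}\,ds=O(p^2).$$
For $x\ge2a$ the bound follows from the first expression. For $x\le2a$ it follows from the second, because $|V'(x)-V'(s)|\lesssim p^2/x$.

Since $|V^{(k)}|\lesssim Ex^{-k}$, we obtain
$$|\mathcal W|+|Z\mathcal W|\lesssim E^2x^{-2}p^{-6}\asymp S^{-2}.$$
Apply Gronwall's inequality to the integral equation and to its $Z$-derivative. For $S\gtrsim1$ this gives
$$|A-1|+|ZA|+|\partial_SA|+|Z\partial_SA|\lesssim1/S.\tag{12}$$
The condition $u_x\ge\eta(x)$ implies $S\gtrsim1$. At fixed $x$, we then have $\partial_EA=E^{-1}ZA+\partial_ES\,\partial_SA=O(p^{-2})$. This proves the claims about $A$.

**The turning point.** Let $\ell=|V'(a)|^{-1/3}$. Then
$$a'=-\ell^3,\qquad E\ell^3\asymp a,\qquad E|\ell'|\lesssim\ell,\qquad a/\ell\asymp\nu(a)^{2/3}.$$
The last quantity grows like a positive power of $1/E$.

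The function $F(z)=\ell^{-1/2}f(a+\ell z)$ solves
$$F''=-zk(z,E)F,\qquad k=\int_0^1\frac{V'(a+s\ell z)}{V'(a)}\,ds .$$
For bounded $z$ we have $k\asymp1$, and $k$ and $\partial_zk$ are symbols. Thus $S(a+\ell,E)=\int_0^1\sqrt{zk}\,dz\asymp1$ is a symbol. For $z>0$ we have $F=(zk)^{-1/4}e^{iS}A$, so (12) shows that $F(1)$ and $F'(1)$ are symbols. By the ODE, $F(z)$ and $F'(z)$ are symbols uniformly for bounded $z$.

**The forbidden region.** On $(R,a]$ the solution $\phi$ is positive, increasing and convex. Put $h=\phi/\phi(a)$ and $M=\phi'/\phi$. On this interval,
$$h(x)\le e^{1-(a-x)/\ell},\qquad\phi(x)\gtrsim(x-R)\exp(cx^{1-\mu/2}).\tag{13}$$
The first bound follows from the maximum principle, since $V-E\ge\ell^{-2}$ on $[R,a-\ell]$. The second follows from $\phi\ge x-R$ when $x\le4R$. For $x\ge4R$, compare $\phi$ with a hyperbolic sine on $[R,x/2]$, where $V-E\gtrsim x^{-\mu}$.

The usual Wronskian identity gives $\partial_EM=-\phi^{-2}\int_R^x\phi^2\in[-(x-R),0]$. Consequently,
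$$|\partial_E\log\phi(x)|\le(x-R)^2,\qquad\partial_E\log h=\ell^3M(a)-\int_x^a\partial_EM\ \ge0.\tag{14}$$
Integrating $(\phi'^2-(V-E)\phi^2)'=-V'\phi^2$ and using (13), we get
$$M(a)^2=\phi(a)^{-2}+\int_R^a|V'|h^2\lesssim\ell^{-2}.$$
Since $\partial_xM(a)=-M(a)^2$, the same identity gives
$$\frac d{dE}M(a(E),E)=\ell^3M(a)^2-\int_R^ah^2=\frac{\ell^3}{\phi(a)^2}+\int_R^a\Big(\frac{V'(s)}{V'(a)}-1\Big)h^2\,ds=O(\ell^2/a).$$
Therefore $\ell M(a)$ is a symbol.

**Matching.** Evaluating $f(R)=W(f,\phi)$ at $x=a$ yields
$$f(R)=\ell^{-1/2}\phi(a)\gamma,\qquad\gamma=\ell M(a)F(0)-F'(0).$$
Here $\gamma$ is a symbol and $\operatorname{Im}(\overline{F(0)}\gamma)=-1$, so $|\gamma|\asymp1$. Hence $\zeta=|\gamma|/\gamma$ is a symbol, which completes (i).

For $x\le a$ we have $\psi=\ell^{1/2}|\gamma|^{-1}h$, and $h$ is monotone in $E$ by (14). So (13) controls the variation of $h$ as well as its size. If $V(x)/2\le E\le V(x)$, then $\ell\asymp\eta(x)^{-1/2}$ and $(a-x)/\ell\asymp|u_x|/\eta(x)$. If $E\le V(x)/2$, then $a-x\gtrsim a$. This proves (ii) for $u_x\le0$.

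For $0\le u_x\le\eta(x)$, use $\psi=\ell^{1/2}\operatorname{Im}(\zeta F(z))$. Here $z=(x-a)/\ell$ is bounded and $|\partial_Ez|\lesssim\ell^2\asymp1/\eta(x)$. This completes (ii).

By (13) and (14), $1/f(R)$ and its derivative are $O(E^\infty)$. For $x\ge a$, $f$ is bounded by a power of $1/E$, and so is $\partial_Ef$ if also $E\le4V(x)$. This gives the bounds on $\chi$ for $x\ge a$.

For $x\le a$, comparison of boundary values gives
$$\chi=\chi(a)h+\chi_0,\qquad\chi_0(x)=\phi(x)\int_x^a\phi^{-2}.$$
The first term and its $E$-derivative are $O(E^\infty)$. By convexity, $0\le\chi_0\le1$. By (13) and (14),
$$|\partial_E\chi_0|\le\frac{\ell^3}{\phi(a)}+3\int_R^a\frac{(s-R)^2}{\phi(s)}\,ds\lesssim1 .$$
Also $\chi_0\le\int_x^a\phi^{-1}\lesssim x^{-2}$ for $x\ge R+1$, which gives the claim about $E\to0$.

Finally, $\chi(R+1)$ is an affine function of $m$. Its coefficients are entire in $E$ and its slope is $\phi(R+1)\ge1$. So $m$ and $m'$ are bounded. ∎

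We record a consequence for later use. A *window* is an interval $[\varepsilon,2\varepsilon]$ with $\varepsilon=2^{-j}E_0$, $j\ge1$. Call it *low for $x$* if $\varepsilon<2V(x)$, and *high for $x$* otherwise.

On a low window, $|\chi|+|\partial_E\chi|\lesssim1$ and $\|\psi(x,\cdot)\|\lesssim\varepsilon^{-C}$. On a high window, absorbing $e^{iS(a(\varepsilon/2),E)}$ into the amplitude gives
$$f(x,\cdot)=be^{i\Sigma_0},\qquad\Sigma_0=\int_{a(\varepsilon/2)}^xp,\qquad\|b\|\lesssim\varepsilon^{-C}.\tag{15}$$
The same formula holds for $\chi$, with $\|b\|=O(\varepsilon^\infty)$.

Any sum of integrals of $p$ over $E$-independent intervals, with $0<p\lesssim1$, satisfies the hypotheses of Lemma 3(iii). So does its negative.

### The phase

**Lemma 6.** Let primes denote $\partial_E$, let $x>a$, and put $\sigma=\frac32+\frac1\mu$. There are constants $c>0$ and $C_*\ge2$ such that
$$|S''|\lesssim\frac x{Ep};\qquad S''>0\ \text{ if }u_x\le cV(x);\qquad-S''\gtrsim xE^{-3/2}\ \text{ if }E\ge C_*V(x).$$
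Moreover, as $E\to0$, uniformly in $x>a$,
$$(E^\sigma S'')'=-(1+o(1))\,E^{\sigma-1}\frac x{4\mu p^3}.\tag{16}$$

*Proof.* Put $v=V(x)$, $\varrho=-a'$ and $I_k(E)=\int_v^E\sqrt{E-s}\,k(s)\,ds$. Then $S=I_\varrho$. With $v_1=\max(v,E/2)$,
$$I_k''=-\frac14\int_v^{v_1}\frac{k(s)\,ds}{(E-s)^{3/2}}+\frac{k(v_1)}{2\sqrt{E-v_1}}+\frac12\int_{v_1}^E\frac{k'(s)\,ds}{\sqrt{E-s}}.$$
Suppose $|k|+s|k'|\le\varrho$. Then the three terms are $O(xE^{-3/2})$, $O(a/(Ep))$ and $O(ap/E^2)$, so $|I_k''|\lesssim x/(Ep)$.

Take $k=\varrho$, which satisfies this condition up to a constant. If $u_x\ll v$, the first term is absent and the second dominates. If $E\gg v$, the first term is at most $-\frac14E^{-3/2}(x-a(E/2))$, and it dominates. This proves the first three assertions.

Next let
$$\tilde\varrho=s\varrho'+\Big(1+\frac1\mu\Big)\varrho=\varrho\cdot\Big(1+\frac1\mu-\frac{VV''}{V'^2}(a(s))\Big).$$
By (R), $|\tilde\varrho|+s|\tilde\varrho'|=o(\varrho)$ as $s\to0$. Rescaling $s$ by $E$ in $I_\varrho$ and differentiating gives
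$$ES'+(\sigma-2)S=v\varrho(v)\,p+I_{\tilde\varrho}.$$
Two more derivatives give
$$ES'''+\sigma S''=-\tfrac14v\varrho(v)p^{-3}+I_{\tilde\varrho}''.$$
Here $v\varrho(v)=(1+o(1))x/\mu$ and $I''_{\tilde\varrho}=o(x/(Ep))=o(x/p^3)$. This is (16). ∎

We take $E_0$ so small that the $o(1)$ in (16) has modulus at most $\frac12$.

### The reflected wave

**Proposition 7.** Put $\theta=\frac{2-\mu}{2+\mu}$ and
$$K^D_t(x,x')=\int_0^{E_0}e^{-itE}\psi(x,E)\psi(x',E)\,dE .$$
Then $|K_t^D|\lesssim t^{-1/2}\langle t\rangle^{\theta/6}$ for $t>0$. For all large $t$, $\sup_x|K_t^D(x,x)|\gtrsim t^{-1/2+\theta/6}$.

*Proof.* Let $x\ge x'\ge R$. Put
$$v=V(x'),\qquad u=E-v,\qquad\eta=\eta(x'),\qquad\nu=\nu(x'),\qquad T_0=x'/\sqrt v .$$
Then $\nu\asymp T_0^\theta$. So a bound $t^{-1/2}\nu^{1/6}$ is acceptable whenever $t\gtrsim T_0$.

**Region I: $E\le v/2$.** On each window, $\|\psi(x',\cdot)\|=O(\varepsilon^\infty)$ by Lemma 5(ii). Use (15) for $\psi(x,\cdot)$ if the window is high for $x$, and the polynomial bound otherwise. Lemma 3(iii) then gives a total of $O(t^{-1/2})$.

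**Region II: $v/2\le E\le v+\eta$.** Starting from the right endpoint, cut this region into intervals $I_k$, $k\ge0$, of length $\eta$ (the last may be shorter). By Lemma 5(ii), $\|\psi(x',\cdot)\|_{I_k}\lesssim\eta^{-1/4}e^{-ck}$. We omit the summable factor $e^{-ck}$ below.

On the part of $I_k$ where $u_x\le\eta(x)$, we have $V(x)\asymp v$ and $\eta(x)\asymp\eta$. This part contributes
$$O\big(\eta^{-1/2}\min(\eta,1/t)\big)=O(t^{-1/2}).$$

On the other part $u_x\gtrsim\eta$, because either $\eta(x)\asymp\eta$ or $u_x\ge v/4$. So $u_x$ is comparable there to a constant $w\gtrsim\eta$. The phases are $-tE\pm S(x,E)$, and the amplitudes have norm $O((\eta w)^{-1/4})$. By (16), $S''$ changes sign at most once, so the nonresonant set again contributes $O(t^{-1/2})$.

On the resonant set, $t\asymp x\sqrt w/v$ by (10). There are two cases.

* If $V(x)\ge v/(2C_*)$, then $x\asymp x'$. The trivial bound is $\eta^{3/4}w^{-1/4}\asymp t^{-1/2}$.
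* Otherwise $w\asymp v$, $t\gtrsim T_0$ and $|S''|\gtrsim t/v$. The second derivative test gives $(v/\eta)^{1/4}t^{-1/2}\asymp\nu^{1/6}t^{-1/2}$.

**Region III: $u\ge\eta$.** Put $p_1=p(x')=\sqrt u$ and $p_2=p(x)$. By Lemma 5(i), $\psi(x)\psi(x')$ is a sum of four terms $be^{\pm i\Sigma}$ with $\Sigma=S(x)\pm S(x')$. Lemma 3 applies in the variable $u$, with $B=(p_1p_2)^{-1/2}$. For the sum phase, the condition on $\Sigma''$ follows from (16). So only the resonant sets of the two terms $e^{+i\Sigma}$ remain.

If $u\ge v$, then $p_2\asymp p_1$. If $u\le v$, then $p_2/p_1\lesssim(v/\eta)^{1/2}\asymp\nu^{1/3}$. Hence Lemma 3(ii) gives an acceptable bound provided that
$$B^2/g\lesssim\frac{p_2}{p_1\Sigma'},\qquad\text{and}\qquad\Sigma'\gtrsim T_0\ \text{ when }u\le v.\tag{17}$$

*The difference phase* is $\Sigma=\int_{x'}^xp$. It vanishes if $x=x'$. Otherwise take $g=-\Sigma''\ge\Sigma'/(2p_2^2)$. If $x\ge2x'$, then (17) holds. If $x\le2x'$, then $|V'|\asymp v/x'$ on $[x',x]$, so
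$$g\asymp\frac{x'}v\Big(\frac1{p_1}-\frac1{p_2}\Big),\qquad\Sigma'\asymp\frac{x'}v(p_2-p_1).$$
In this case $B^2/g\asymp1/\Sigma'$, and the contribution is $O(t^{-1/2})$.

*The sum phase* has $\Sigma'\asymp xp_2/E$. Put $u_1=C_1v(x'/x)^2$ with $C_1$ large. For $u\ge u_1$ we claim that
$$E\ge C_*V(x),\qquad-\Sigma''\gtrsim xE^{-3/2}.$$
If $E\ge C_*v$, this is immediate from Lemma 6. Otherwise $(x/x')^2\ge C_1/C_*$ is large, which gives the first inequality. The second then follows from
$$|S''(x')|\lesssim \frac{x'}{E\sqrt u}\le(C_*/C_1)^{1/2}xE^{-3/2}.$$
Thus (17) holds on $u\ge u_1$ with $g=cxE^{-3/2}$.

For $u\le u_1$ we have $E\asymp v$. Consider one dyadic interval in $u$, and put $\lambda=x'/(vu^{3/2})$. By (16), $|\Sigma''|\gtrsim\lambda|E-E_*|$ there, where $E_*$ minimizes $|E^\sigma\Sigma''|$ on the interval. Estimate trivially where $|E-E_*|\le\lambda^{-1/3}$, and use the second derivative test elsewhere. Since $p_2\asymp tv/x$ on the resonant set, the resulting bound is
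$$B\lambda^{-1/3}\asymp t^{-1/2}\nu^{1/6}\tau^{1/2},\qquad\tau:=\frac x{x'}\sqrt{\frac uv}\lesssim1 .$$
Resonance also forces $t\gtrsim x\sqrt u/v=\tau T_0$. The dyadic sum is geometric, and is at most
$$Ct^{-1/2}\nu^{1/6}\min(1,t/T_0)^{1/2}\lesssim t^{-1/2+\theta/6}.$$
This proves the upper bound.

**Lower bound.** Take $x=x'\to\infty$ and $\Sigma=2S$. By Lemma 6, $\Sigma''$ has a unique zero $E_*$. It depends continuously on $x$ and satisfies $E_*-v\asymp v$. Choose
$$t=\Sigma'(E_*)=\max\Sigma'\asymp T_0=\nu/v.$$
Every large $t$ arises in this way.

By the estimates above, everything is $O(t^{-1/2})$ except the resonant part of the sum phase. By (10) and Lemma 6, the resonant set is an interval on which $u\asymp v$, and it contains $\{|E-E_*|\le cv\}$. The amplitude there is $b=-\frac14\zeta^2A^2u^{-1/2}$, so $|b|\asymp v^{-1/2}$ and $|b'|\lesssim v^{-3/2}$.

Let $\lambda=-\Sigma'''(E_*)\asymp\nu v^{-3}$ and substitute $E=E_*+\lambda^{-1/3}z$. Note that $\lambda^{-1/3}=o(v)$. By (16), the phase minus its value at $z=0$ converges locally uniformly to $-z^3/6$. Its second derivative in $z$ has size $\gtrsim|z|$ throughout the resonant set, so the part $|z|\ge N$ has relative size $O(N^{-1/2})$.

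Since $\int_{\mathbb R}e^{-iz^3/6}dz=2^{4/3}\pi\operatorname{Ai}(0)\ne0$, the resonant integral has modulus comparable to
$$v^{-1/2}\lambda^{-1/3}\asymp t^{-1/2}\nu^{1/6}\asymp t^{-1/2+\theta/6}.\qquad∎$$

## 5. Proof of Theorem 1 when some end is repulsive

By reflection, assume the right end is repulsive. If both ends are repulsive, use the same $R$ and $E_0$ for both.

**Energies $E\ge E_0$.** Choose $\tilde U\asymp1$, with locally absolutely continuous derivative, equal to $U+E_0/2$ near both ends. Then $V-E_0/2=-\tilde U+\tilde q$ is in setting (b), with energy $E-E_0/2$ and the same Green function. By Proposition 4, these energies contribute $O(|t|^{-1/2})$ to $K_t$.

**Energies $E\le E_0$.** Let $J=(-\infty,R]$ if the left end is attractive, and $J=[-R,R]$ otherwise. Let $\hat x$ be the point of $J$ nearest to $x$. Put $\chi=1$ on $J$, and $\chi=f_\pm/f_\pm(\pm R)$ on the components of its complement. Then we have the Krein-type formula
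$$G(x,x')=G^D(x,x')+\chi(x)G(\hat x,\hat x')\chi(x').\tag{18}$$
Here $G^D=\phi(x')\chi(x)$ for $R\le x'\le x$, with the analogous formula on a repulsive left end. If $x$ and $x'$ do not lie in the same component of $\mathbb R\setminus J$, then $G^D=0$. To check (18), insert $f_-=f_-(R)\chi+W(f_+,f_-)\phi/f_+(R)$, valid on $[R,\infty)$, into the definition of $G$.

By (11), $\operatorname{Im}G^D=\psi(x)\psi(x')$ on each repulsive end. Proposition 7 therefore gives both bounds in Theorem 1, once we show that the last term of (18) contributes $O(|t|^{-1/2})$. We regard every window as low for points of $J$.

*Left end attractive.* After a translation, $G$ on $J\times J$ is in setting (c), by Lemma 5(iii).

The windows that are low for both $x$ and $x'$ form an interval on which $\chi(x)\chi(x')$ is a symbol. Proposition 4 applies there.

On any other window, (15) gives $\chi(x)\chi(x')=be^{i\Sigma_0}$, where $\|b\|=O(\varepsilon^\infty)$ and $\Sigma_0$ is a sum of one or two integrals of $p$. Insert the series (5) for $G(\hat x,\hat x')$. Lemma 3(iii) applies to each phase $\pm(\Sigma_0+\Sigma)$. By (6), the window contributes $O(\varepsilon^\infty)|t|^{-1/2}$, and these bounds are summable.

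*Both ends repulsive.* Put $u_\pm=f_\pm/f_\pm(\pm R)$ and $W(E)=W(u_+,u_-)$. By Lemma 5(iii), $W$ and the restrictions of $u_\pm,u_\pm'$ to $J$ are Lipschitz in $E$ up to $E=0$. Their imaginary parts are $O(E^\infty)$.

We claim that $|W(E)|\gtrsim E$. Since $W\neq0$ for $E>0$, only the case $W(0)=0$ needs proof. In that case $u_0:=u_+(\cdot,0)=c_0u_-(\cdot,0)$ for some real $c_0\ne0$. The function $u_0$ is real and integrable. As $|u_0|$ is convex near each end, $u_0$ and $u_0'$ tend to $0$ at $\pm\infty$.

Use $\partial_xW(u_\pm,u_0)=Eu_\pm u_0$ together with the identity
$$W(u_+,u_-)\,u_0=u_-W(u_+,u_0)-u_+W(u_-,u_0)$$
at $x=R$. Since $u_\pm$ are uniformly bounded on the relevant half-lines, dominated convergence gives
$$\frac{W(E)}E=-u_-(R,E)\int_R^\infty u_+u_0-\int_{-\infty}^Ru_-u_0\ \longrightarrow\ -c_0^{-1}\int_{\mathbb R}u_0^2\neq0$$
as $E\to0$. This proves the claim. It follows that on $J\times J$,
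$$|G|+|\partial_EG|\lesssim E^{-2},\qquad\operatorname{Im}G=O(E^\infty).$$

A window that is high for $x$ or $x'$ contributes $O(\varepsilon^\infty)|t|^{-1/2}$, by (15) and Lemma 3(iii).

On any other window, $b=\operatorname{Im}[\chi(x)G(\hat x,\hat x')\chi(x')]$ satisfies $|b|=O(\varepsilon^\infty)$ and $\|b\|\lesssim\varepsilon^{-2}$. Its contribution is at most
$$C\min(\varepsilon^4,\varepsilon^{-2}/|t|)\le C\varepsilon|t|^{-1/2}.$$
Summing over windows completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Take $\xi\in C_c^\infty(-2,2)$ with $0\le\xi\le1$ and $\xi=1$ on $[-1,1]$. Put $L_n=2^{n\mu/2}$ and $z_n=(x-2^n)/L_n$, and define
$$q=\sum_{n\ge n_0}\xi(z_n/n)\big(\langle x\rangle^{-\mu}+L_n^{-2}z_n^2\big).$$
Since $\mu<2$, the supports are disjoint for large $n_0$. The $n$th term contributes $O(n^32^{n(s-\mu/2)})$ to $\int\langle x\rangle^sq$, which is summable for $s<\mu/2$. In particular $q\in L^1$, so $P_{\rm ac}=1_{(0,\infty)}(P)$ by the argument of §2.

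On $|z_n|\le n$, the operator $P$ is a harmonic oscillator with ground state energy $L_n^{-2}$. Let $g_n$ be the $L^2$-normalization of $\xi(2z_n/n)e^{-z_n^2/2}$. Then
$$\|(P-L_n^{-2})g_n\|_2\lesssim e^{-n^2/10},\qquad\|g_n\|_1^2\lesssim L_n\le2^n .$$
By the spectral theorem, $\|(1-P_{\rm ac})g_n\|_2\lesssim L_n^2e^{-n^2/10}\to0$. For $t_n=e^{n^2/20}$, Duhamel's formula then gives $|\langle e^{-it_nP}P_{\rm ac}g_n,g_n\rangle|\to1$.

Hence $\mathcal N(t_n)\gtrsim2^{-n}$, and $t_n^\gamma\mathcal N(t_n)\to\infty$ for every $\gamma>0$. ∎
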